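# A SHORT PROOF THAT THE CRAIGHERO–GATTAZZO SURFACE IS SIMPLY CONNECTED WITH AMPLE CANONICAL CLASS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This note returns to the paper of I. Dolgachev and C. Werner **[DW]** on the surface $V$ constructed by P. Craighero and R. Gattazzo **[CG]**. Recall that $V$ is obtained by resolving the four elliptic singular points of an explicit quintic in $\mathbb P^3$. It is a numerical Godeaux surface, that is, it is minimal of general type with $p_g=0$ and $K_V^2=1$. We give a new proof of the following result: *$V$ is simply connected and $K_V$ is ample* (Theorems 6.5 and 3.1).

Both assertions were stated in **[DW]**, but the proof of the first had a gap, acknowledged in the erratum to that paper. Simple connectedness was established by J. Rana, J. Tevelev and G. Urzúa **[RTU]**, and theirs is the only proof known to us. They find a stable limit of $V$ in characteristic 7, prove a vanishing theorem for obstructions on its resolution, lift the degeneration to characteristic 0, and apply van Kampen's theorem to a $\mathbb Q$-Gorenstein smoothing. Our proof uses no degeneration, deformation theory or reduction modulo a prime. The only numerical calculation in it is the identity (2.2).

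The idea is as follows. The surface contains a curve $A$ of arithmetic genus one and a smooth rational curve $R$ with
$$A^2=-1,\qquad R^2=-3,\qquad A\cdot R=3.$$
Both lift to the covering of $V$ defined by the image of $\pi_1(A)$. There a lift of $A$, together with the lifts of $R$ meeting it, supports a compact divisor of non-negative self-intersection. If the covering is infinite, this divisor has to move, and this forces $\pi_1(V)$ to be commutative. Ampleness is proved first, by excluding rational curves of degree at most four on the quintic. The double plane model of **[DW]** is not needed.

Several ingredients come from **[DW]**: the bicanonical quadrics, the genus two pencil with its reducible fibre (see also **[FPP]**, §8), the splitting of a bicanonical curve by a torsion class, and the plan of proving that $\pi_1(V)$ is commutative. We prove all that we need about them. The use of immersed curves to bound a fundamental group is due to M. Nori **[N]**, and Lemmas 6.1 and 6.4 are standard arguments from that circle of ideas. Compact curves in infinite coverings were studied by $L^2$ methods by F. Campana **[C]** and by T. Napier and M. Ramachandran **[NR]**. The case of self-intersection zero was treated by P. Dingoyan **[D]**, whose work is the closest to Section 5. We claim no novelty for the principle in that section, and give a direct proof. The new point is its application to the divisor above.

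## 2. The quintic

Let $u$ be any complex root of $u^3+u^2-1$. Put
$$a=u^2,\qquad 7b=3u^2+5u+1,\qquad 49c=181u^2+241u+163,$$
$$7d=-2u^2+13u+18,\qquad 7e=-u^2+24u+9,\qquad 49f=73u^2+75u+92.$$
These are the parameters of **[DW]**, written as polynomials in $u$ as in **[RTU]**. Note that $a\ne0,\pm1$ and $b\neq0$. Let $S\subset\mathbb P^3$ be the zero set of
$$F_5=\sum\Big(X^3(Y+bZ+aT)^2+X^2(cYZT+dY^2Z+eY^2T+fYZ^2)\Big),$$
where the sum runs over the four cyclic permutations of $X,Y,Z,T$. This form is invariant under $\sigma:(X,Y,Z,T)\mapsto(T,X,Y,Z)$.

Our starting point is the construction of **[CG]**: *the singular points of $S$ are the four coordinate points $a_1,\dots,a_4$, and they are simple elliptic of degree one.* We quote nothing else about $S$.

Thus near $a_i$ the surface has an analytic equation $z^2=x^3+\alpha xy^4+\beta y^6$. On the minimal resolution $\pi:V\to S$, the curve $E_i=\pi^{-1}(a_i)$ is smooth elliptic with $E_i^2=-1$, and $y,x,z$ vanish along it to orders $1,2,3$. Indices are taken modulo 4. Write $H$ for the pull-back of a plane section and $K$ for $K_V$. Adjunction gives
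$$K\sim H-E_1-E_2-E_3-E_4,\qquad K\cdot E_i=1,\qquad K^2=1.\tag{2.1}$$

The tangent cone at $a_i$ is a double plane. The direction $x=z=0$ is the only direction in this plane on which the cubic term of the equation vanishes, and this description does not depend on coordinates. Let $\ell_i\subset\mathbb P^3$ be the line through $a_i$ with this direction. A linear form vanishing on $\ell_i$ vanishes to order at least two along $E_i$. Consequently *a curve on $S$ which passes through $a_i$ and is nonsingular there has tangent line $\ell_i$.*

**Lemma 2.1.** *The lines $\ell_1,\dots,\ell_4$ are given by*
$$Z=Y+aT=0,\qquad T=Z+aX=0,\qquad X=T+aY=0,\qquad Y=X+aZ=0.$$
*They are pairwise skew, and none lies on $S$.*

*Proof.* In the chart $X=1$ the quadratic term of $F_5$ is $(Y+bZ+aT)^2$, which vanishes at $(Y,Z,T)=(-a,0,1)$. The value of the cubic term there is
$$1-ad+a^2e-a^5=1-\frac{3u^2-2u+15}{7}+\frac{10u^2-16u+15}{7}-(1-u)^2=0.\tag{2.2}$$
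This determines $\ell_1$, and $\sigma$ gives the other lines. They are skew because $a^2\ne1$. Finally
$$F_5(0,Y,0,T)=b^2Y^2T^2(Y+T),\tag{2.3}$$
so the point $(0,-a,0,1)$ of $\ell_1$ is not on $S$. ∎

Let $\Pi_i$ be the coordinate plane which misses $a_{i+2}$. By the lemma it contains $\ell_i$. Hence the divisor
$$G_i=\pi^*\Pi_i-2E_i-E_{i-1}-E_{i+1}\sim K+E_{i+2}-E_i\tag{2.4}$$
is effective, with $K\cdot G_i=1$ and $G_i^2=-1$. The divisors $G_1+G_3$ and $G_2+G_4$ span a pencil in $|2K|$. It is cut out, residually to $2\sum E_i$, by the quadrics
$$\lambda XZ+\mu YT=0.\tag{2.5}$$

These quadrics meet in the four lines $\langle a_i,a_{i+1}\rangle$. None of the lines is on $S$, since $F_5(X,Y,0,0)=X^2Y^2(X+a^2Y)$. So a fixed component of the pencil can only be one of the $E_i$, and (2.1) shows that $K$ is nef. Thus $V$ is minimal of general type. No plane contains all the $a_i$, so $p_g=0$. Since $\chi(\mathcal O_V)>0$, we get $q=0$ and $\chi(\mathcal O_V)=1$.

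Now put $\iota=\sigma^2$. Its fixed locus in $\mathbb P^3$ consists of the lines
$$r:\ X+Z=Y+T=0,\qquad r':\ X-Z=Y-T=0,$$
and neither contains any $a_i$. An $\iota$-invariant form of odd degree vanishes on $r$. Hence $r\subset S$, and $R=\pi^{-1}(r)$ is a smooth rational curve with
$$K\cdot R=1,\qquad R^2=-3.\tag{2.6}$$
By (2.3), the line $r'$ is not on $S$. Its point $Q=(1,-1,1,-1)$ is on $S$, because $\sigma$ changes the sign of this vector. So the fixed locus of $\iota$ on $V$ consists of $R$ and a finite set of isolated points, one of which is $Q$.

## 3. The canonical class

**Theorem 3.1.** *The class $K$ is ample.*

*Proof.* We have to exclude a smooth rational curve $N$ with $K\cdot N=0$ and $N^2=-2$. Put $n_i=E_i\cdot N\ge0$. By (2.1), the curve $\bar N=\pi(N)$ has degree $n=\sum n_i$. The class $N-\frac n5H+\sum n_iE_i$ is orthogonal to $H$, so its square $-2-\frac{n^2}5+\sum n_i^2$ is at most zero by the Hodge index theorem. Equivalently,
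$$\sum_i n_i^2+\sum_{i<j}(n_i-n_j)^2\le10.\tag{3.1}$$
Moreover $G_i\cdot N=n_{i+2}-n_i$ by (2.4). Therefore
$$n_i>n_{i+2}\quad\Longrightarrow\quad \bar N\subset\Pi_i\ \text{ and }\ n_{i+2}=0.\tag{3.2}$$

Suppose some $n_i\ge2$. Then $n_j^2+(n_i-n_j)^2\ge2$ for each $j\ne i$. So (3.1) forces $n_i=2$ and $n_j=1$ for $j\ne i$, contrary to (3.2). Hence every $n_i$ is 0 or 1, and $\bar N$ is an irreducible curve of degree $n$ through exactly $n$ of the points $a_i$.

*Case 1: $n=1$.* Then $\bar N$ is one of the lines $\ell_i$, which do not lie on $S$.

*Case 2: $n=2$.* Then $\bar N$ is a smooth conic tangent to two of the $\ell_i$. This is impossible, since these lines are skew.

*Case 3: $n=3$.* Say $n_3=0$. By (3.2), $\bar N$ is a cubic in the plane $Z=0$. This plane contains neither $\ell_2$ nor $\ell_4$, so $\bar N$ is singular at both $a_2$ and $a_4$. But an irreducible plane cubic has at most one singular point.

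*Case 4: $n=4$.* Since $K\cdot N=0$, the curve $\bar N$ lies on one of the quadrics (2.5). It is not a plane curve, so $\lambda\mu\ne0$ and the quadric is smooth. Each ruling contains two of the lines $\langle a_i,a_{i+1}\rangle$, and each of these lines meets $\bar N$ in at least two points. Hence $\bar N$ has type $(2,2)$ and meets these lines transversally. So $\bar N$ is nonsingular at the $a_i$, and therefore everywhere. It then has genus one, a contradiction. ∎

By Kodaira vanishing and Riemann–Roch,
$$h^0(2M)=2\quad\text{for every divisor $M$ numerically equivalent to $K$.}\tag{3.3}$$
In particular the quadrics (2.5) cut out the whole of $|2K|$.

## 4. From quintic to genus two pencil

Put $D=3K-R$. By (2.6), we have $D^2=0$, $K\cdot D=2$ and $R\cdot D=6$.

**Proposition 4.1.** *A pencil in $|D|$ defines a morphism $\varphi:V\to\mathbb P^1$ with $\varphi\circ\iota=\varphi$. Its fibres are reduced and connected. The general fibre has genus two, and $\iota$ acts on it as the hyperelliptic involution.*

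*Proof.* The $\iota$-invariant cubic forms give a 10-dimensional space of sections of $3H$, all vanishing on $R$. Vanishing to order three along $E_1$ imposes at most
$$\sum_{k=0}^2h^0(\mathcal O_{E_1}(-kE_1))=1+1+2=4$$
conditions, and the same holds for $E_2$. Vanishing along $E_3$ and $E_4$ then follows by invariance. We obtain a pencil in $|D|$ whose associated map $\varphi$ is $\iota$-invariant.

Suppose the pencil has a fixed part. Since $K$ is ample, its moving part $M$ has $K\cdot M=1$. Then $M^2$ is odd and non-negative, so $M$ is numerically equivalent to $K$ by the index theorem. But $h^0(M)\ge2$ gives $h^0(2M)\ge3$, contrary to (3.3). So there is no fixed part, and as $D^2=0$ there are no base points.

A curve $C$ with $C^2=0$ has $K\cdot C$ even and positive. Since $K\cdot D=2$, each fibre is therefore connected and reduced, with at most two components. The general fibre has genus two by adjunction. It meets $R$ in six fixed points of $\iota$, so its quotient is rational. ∎

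**Proposition 4.2.** *The fibre through $Q$ is $A+A'$, where $A$ and $A'$ are irreducible $\iota$-invariant curves of arithmetic genus one. They meet transversally at a single point $P$, which is not on $R$. Moreover $A^2=-1$ and $A\cdot R=3$.*

*Proof.* Blow up the isolated fixed points of $\iota$ and let $F$ be the quotient by $\iota$. This is a smooth surface, and $\varphi$ induces a fibration of $F$ with rational general fibre. The exceptional curves map to $(-2)$-curves of $F$.

Suppose that $\iota$ acts transitively on the components of the fibre through $Q$. The corresponding fibre of $F$ then consists of one curve $C$ of multiplicity one and some $(-2)$-curves, at least one of which is present. Hence $C^2<0$. Since $K_F$ has degree $-2$ on fibres, also $K_F\cdot C=-2$. This contradicts adjunction.

So the fibre is $A+A'$ with both components invariant and $K\cdot A=K\cdot A'=1$. We have $A\cdot R=A\cdot(3K-D)=3$, and likewise $A'\cdot R=3$. In particular neither component is $R$, so $\iota$ acts nontrivially on both. By adjunction, the negative number $A^2=A'^2=-A\cdot A'$ is $-1$ or $-3$.

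At a fixed point which is nonsingular on $A$, the involution acts as $-1$ on the tangent line of $A$. Thus $A$ cannot be tangent to $R$ at such a point. If $A^2=-3$, then $A\cong\mathbb P^1$ has only two fixed points, and we get $A\cdot R\le2$. Therefore $A^2=-1$ and $A\cdot A'=1$, and both curves have arithmetic genus one. Their common point $P$ is fixed, and $\iota$ acts as $-1$ on both tangent lines there. So $P$ is an isolated fixed point. ∎

## 5. Compact divisors in infinite coverings

In this section $W$ is a connected unramified covering, of infinite degree, of a compact Kähler surface. It need not be Galois. We give it the pulled-back Kähler form $\omega$, so that $W$ is complete and has infinite volume. We use the standard fact that on a complete Riemannian manifold the Laplacian is essentially self-adjoint on the space $C_c^\infty$ of smooth functions with compact support (**[S]**, §2).

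**Proposition 5.1.** *Let $B$ be a divisor on $W$ with compact support and $B^2\ge0$. Then $\mathcal O_W(B)$ admits a flat hermitian metric.*

*Proof.* Choose a metric for which the canonical section has length one outside a compact set. Its curvature $\eta$ is a closed real $(1,1)$-form with compact support $\Sigma$, and $\int\eta\wedge\eta=4\pi^2B^2\ge0$. We must find a smooth real function $v$ with $\eta+i\partial\bar\partial v=0$.

Let $\Lambda$ denote the trace with respect to $\omega$, and put $\psi=\Lambda\eta$ and $\Delta v=\Lambda(i\partial\bar\partial v)$. Up to a positive constant, $\Delta$ is the non-positive Riemannian Laplacian. A real $(1,1)$-form $\theta$ on a surface satisfies
$$\theta\wedge\theta=\big((\Lambda\theta)^2-|\theta|^2\big)\,\omega^2/2.$$
Apply this to $\theta=\eta+i\partial\bar\partial v$ with $v\in C_c^\infty$. Stokes' theorem gives $\int\theta\wedge\theta=\int\eta\wedge\eta\ge0$, so
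$$\|\eta+i\partial\bar\partial v\|_{L^2}\le\|\psi+\Delta v\|_{L^2}.\tag{5.1}$$
By approximation in the graph norm, (5.1) holds for all real $v$ in the domain of the self-adjoint closure of $\Delta$. If $\psi=0$, it shows that $\eta=0$, so we assume $\psi\ne0$.

For $\varepsilon>0$ put $v_\varepsilon=(\varepsilon-\Delta)^{-1}\psi$. This is a nonzero smooth function in $L^2$, and
$$\psi+\Delta v_\varepsilon=\varepsilon v_\varepsilon.\tag{5.2}$$
By the spectral theorem, as $\varepsilon\to0$ the function $\varepsilon v_\varepsilon$ tends in $L^2$ to the projection of $\psi$ onto $\ker\Delta$. An element of this kernel has zero gradient, so it is constant, and it vanishes because the volume is infinite. Thus (5.1) gives
$$\eta+i\partial\bar\partial v_\varepsilon\longrightarrow0\quad\text{in }L^2.\tag{5.3}$$

It remains to bound the $v_\varepsilon$ locally, up to additive constants. Outside $\Sigma$ we have $\Delta v_\varepsilon=\varepsilon v_\varepsilon$. Interior elliptic estimates bound $|v_\varepsilon|$ at a point far from $\Sigma$ by a constant times its $L^2$ norm on a ball of fixed radius. The constant does not depend on the point, since $W$ covers a compact manifold. Hence each $v_\varepsilon$ tends to zero at infinity, and $|v_\varepsilon|$ attains its maximum $m_\varepsilon>0$ at some point $x_\varepsilon$.

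Let $s_\varepsilon$ be the sign of $v_\varepsilon(x_\varepsilon)$. Then $s_\varepsilon\Delta v_\varepsilon(x_\varepsilon)\le0$, and (5.2) gives $\varepsilon m_\varepsilon\le|\psi(x_\varepsilon)|$. It follows that $x_\varepsilon\in\Sigma$, and that $w_\varepsilon=m_\varepsilon-s_\varepsilon v_\varepsilon$ satisfies
$$w_\varepsilon\ge0,\qquad w_\varepsilon(x_\varepsilon)=0,\qquad|\Delta w_\varepsilon|\le2\max|\psi|.$$

Take any connected, relatively compact, smoothly bounded domain $\Omega\supset\Sigma$. Let $h_\varepsilon\ge0$ be the harmonic function on $\Omega$ with the same boundary values as $w_\varepsilon$. By the maximum principle, $|w_\varepsilon-h_\varepsilon|$ is bounded independently of $\varepsilon$. In particular $h_\varepsilon(x_\varepsilon)$ is bounded. Harnack's inequality now bounds $h_\varepsilon$, and hence $w_\varepsilon$, uniformly on compact subsets of $\Omega$.

So the functions $v_\varepsilon-v_\varepsilon(x_\varepsilon)=-s_\varepsilon w_\varepsilon$ are locally uniformly bounded on $W$. Along some sequence $\varepsilon\to0$ they converge as distributions to a real function $v$. By (5.3), $\eta+i\partial\bar\partial v=0$. Since $\Delta v=-\psi$, the function $v$ is smooth. ∎

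## 6. The fundamental group

Put $\Gamma=\pi_1(V,P)$. We begin with a well-known fact.

**Lemma 6.1.** *Let $g$ be a proper holomorphic map with connected fibres from a smooth complex surface $U$ onto a disc or onto $\mathbb P^1$. Assume that there are finitely many singular fibres and that each has a component of multiplicity one. Then the fundamental group of any fibre maps onto $\pi_1(U)$.*

*Proof.* The complement $U^0$ of the singular fibres is a fibre bundle over the punctured base, and $\pi_1(U^0)$ maps onto $\pi_1(U)$. So the image of the fundamental group of a smooth fibre is normal in $\pi_1(U)$, and the quotient is normally generated by lifts of small loops around the punctures. Each such loop lifts to the boundary of a disc transversal to a component of multiplicity one. Hence the quotient is trivial. Finally, a singular fibre is a deformation retract of a neighbourhood, and this neighbourhood contains smooth fibres. ∎

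Let $\Gamma_A$ and $\Gamma_{A'}$ be the images of $\pi_1(A,P)$ and $\pi_1(A',P)$ in $\Gamma$. An irreducible curve of arithmetic genus one has fundamental group $\mathbb Z^2$, $\mathbb Z$ or $\{1\}$. Since $A$ and $A'$ meet only at $P$, Lemma 6.1 applied to $\varphi$ shows that
$$\Gamma\text{ is generated by the commutative subgroups }\Gamma_A\text{ and }\Gamma_{A'}.\tag{6.1}$$

**Lemma 6.2.** $H_1(V,\mathbb Z)=0$.

*Proof.* Since $q=0$, this group is finite, and it is dual to the torsion subgroup of $\operatorname{Pic}V$. By Lemma 6.1 it is a quotient of the first homology group of a general fibre of $\varphi$, on which $\iota$ acts as $-1$. So $\iota^*\tau=-\tau$ for every torsion class $\tau$.

Suppose $\tau\ne0$. Riemann–Roch gives a curve $C\in|K+\tau|$. It has $C^2=K\cdot C=1$, so it is reduced and irreducible. The divisor $C+\iota C$ lies in $|2K|$, so it is cut out by one of the quadrics (2.5). It is not $G_i+G_{i+2}$, since then $G_i$ would equal $C$ or $\iota C$, whereas $G_i^2=-1$. So the quadric is smooth.

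The involution $\iota$ preserves this quadric. It also preserves each ruling, because it exchanges the skew lines $\langle a_1,a_2\rangle$ and $\langle a_3,a_4\rangle$. Hence $\pi(C)+\iota\pi(C)$ has type $(2k,2l)$ for some integers $k,l$. But it is cut out on the quadric by $S$, so it has type $(5,5)$. This is a contradiction. ∎

**Corollary 6.3.** *The group $\Gamma$ has no proper subgroup of finite index.*

*Proof.* A connected unramified covering of $V$ of degree $n$ has $K^2=n$ and $p_g\ge n-1$. Noether's inequality $K^2\ge2p_g-4$ gives $n\le6$. So every finite quotient of $\Gamma$ is solvable, and is then trivial by Lemma 6.2. ∎

For an irreducible curve $C\subset V$, let $\Gamma(C)\subset\Gamma$ be the image of the fundamental group of its normalization. It is defined up to conjugacy.

**Lemma 6.4.** *Every infinite set of irreducible curves of bounded degree on $V$ contains a curve $C$ such that $\Gamma(C)$ is normal in $\Gamma$.*

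*Proof.* The Chow variety of curves of bounded degree is of finite type. So some of the given curves form a Zariski dense subset of an irreducible subvariety $\mathcal T$ of positive dimension. Let $\mathcal C\to\mathcal T$ be the normalization of the total space of this family. After shrinking $\mathcal T$, we may assume that $\mathcal T$ is smooth, that $\mathcal C\to\mathcal T$ is smooth and proper, and that its fibres are the normalizations of the corresponding curves. The family still contains one of the given curves, say $C$.

The map $\mathcal C\to\mathcal T$ is a topological fibre bundle, so the fundamental group of a fibre has normal image in $\pi_1(\mathcal C)$. The map $\mathcal C\to V$ is dominant. For a dominant morphism of smooth connected varieties, the image of the fundamental group has finite index (**[N]**, Lemma 1.5). By Corollary 6.3, $\pi_1(\mathcal C)\to\Gamma$ is therefore onto, and $\Gamma(C)$ is normal. ∎

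**Theorem 6.5.** $\pi_1(V)=\{1\}$.

*Proof.* In view of Lemma 6.2, we need only prove that $\Gamma$ is commutative. This is clear if $\Gamma_A=\Gamma$. Otherwise $\Gamma_A$ has infinite index by Corollary 6.3. Let $p:W\to V$ be the covering with $\pi_1(W)=\Gamma_A$.

*Step 1: a compact divisor on $W$.* The curve $A$ lifts isomorphically to a curve $\tilde A\subset W$ with $\tilde A^2=-1$, and $\pi_1(\tilde A)$ maps onto $\pi_1(W)$. Since $R$ is simply connected, $p^{-1}(R)$ is a disjoint union of copies of $R$, each of self-intersection $-3$. Let $R_1,\dots,R_k$ be those which meet $\tilde A$, and put $m_j=R_j\cdot\tilde A$. Then $\sum m_j=3$. The divisor
$$B=3\tilde A+\sum m_jR_j$$
satisfies
$$B\cdot R_j=0,\qquad B\cdot\tilde A=\sum m_j^2-3\ge0.$$
Hence $B^2\ge0$, and $\mathcal O_W(B)$ has a flat metric by Proposition 5.1. In particular $B\cdot\tilde A=0$. So all $m_j=1$, and
$$B=3\tilde A+R_1+R_2+R_3.$$

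*Step 2: $B$ is the divisor of a holomorphic function.* By Step 1, $R$ meets $A$ transversally at three distinct nonsingular points $P_1,P_2,P_3$. With $P$ they give four fixed points of $\iota$ on the normalization of $A$, which therefore is not rational. So $A$ is a smooth elliptic curve. If $P$ is taken as origin, then $\iota$ acts as $-1$ and the $P_j$ are the points of order two. Thus $P_1+P_2+P_3\sim3P$.

Since $A+A'$ is a fibre, $\mathcal O_A(A)\cong\mathcal O_A(-P)$. Therefore
$$\mathcal O_{\tilde A}(B)\cong\mathcal O_A(P_1+P_2+P_3-3P)\cong\mathcal O_A.$$
A holomorphically trivial flat hermitian line bundle on a compact curve has trivial monodromy. Indeed, the logarithm of the length of a nowhere vanishing section is harmonic, hence constant, so the section is parallel. As $\pi_1(\tilde A)$ maps onto $\pi_1(W)$, the monodromy of $\mathcal O_W(B)$ is trivial on all of $W$. So there is a holomorphic function $g$ on $W$ with divisor $B$.

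*Step 3: $B$ moves.* Take a relatively compact open neighbourhood $U_0$ of $B$ and a number $\delta$ with $0<\delta<\min_{\partial U_0}|g|$. Then $g$ maps $U=U_0\cap\{|g|<\delta\}$ properly to the disc of radius $\delta$. Decreasing $\delta$, we may assume that $0$ is the only critical value.

Each connected component of $U$ maps onto the disc, so it meets the connected curve $B$. Hence $U$ is connected. The finite part of the Stein factorization of $g|_U$ has a single point over $0$, and it is unramified there because $R_1$ has multiplicity one in $B$. So the fibres $B_t=U\cap g^{-1}(t)$ are connected. By Lemma 6.1, $\pi_1(B_t)$ maps onto $\pi_1(U)$. Since $U\supset\tilde A$, it also maps onto $\pi_1(W)=\Gamma_A$.

*Step 4: $\Gamma_A$ is central.* For $t\ne0$ the curve $B_t$ is smooth and compact, and $C_t=p(B_t)$ is an irreducible curve on $V$ with
$$K\cdot C_t\le p^*K\cdot B_t=p^*K\cdot B=6.$$
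These curves cover an open subset of $V$, so there are infinitely many of them. By Lemma 6.4 we can choose $t$ such that $\Gamma'=\Gamma(C_t)$ is normal in $\Gamma$.

The curve $B_t$ is a finite branched covering of the normalization of $C_t$. So $\Gamma'$ contains $\Gamma_A$ as a subgroup of finite index. As $\Gamma_A$ is a quotient of $\mathbb Z^2$, the group $\Gamma'$ is finitely generated and residually finite.

Let $\Gamma'_n$ be the intersection of all subgroups of $\Gamma'$ of index at most $n$. It is characteristic and of finite index in $\Gamma'$, and $\bigcap_n\Gamma'_n=\{1\}$. By Corollary 6.3, the conjugation action of $\Gamma$ on each finite group $\Gamma'/\Gamma'_n$ is trivial. Hence $\Gamma'$, and with it $\Gamma_A$, is central in $\Gamma$. By (6.1) the group $\Gamma$ is commutative, and the theorem follows. ∎

**Remark 6.6.** No choice of the root $u$ was made, so Theorems 3.1 and 6.5 hold for all three conjugate surfaces. As noted in **[DW]**, ampleness distinguishes them from the Barlow surfaces **[B]**, which contain $(-2)$-curves.
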